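# A short proof that the relative canonical sheaf does not commute with base change

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $n>j\ge 2$, Patakfalvi constructed a flat family of normal $n$-dimensional varieties whose relative canonical sheaf is a $\mathbb Q$-line bundle and does not commute with base change. The general fibre is smooth, and the central fibre has a single singular point, of depth $j$. We give a short proof of this theorem. Our family is defined by one equation, and the only cohomology to be computed is that of line bundles on $(\mathbb P^1)^n$. The canonical index of our examples is $2$, the smallest possible.

## 1. Introduction

We work over a field $k$ of characteristic zero. For a flat morphism $f:\mathcal H\to B$ with fibres of pure dimension $n$, the relative canonical sheaf is $\omega_{\mathcal H/B}=h^{-n}(f^!\mathcal O_B)$. It commutes with base change if the fibres are Cohen–Macaulay [Con, Theorem 3.6.1] or Du Bois [KK10, KK20]. Kollár asked whether normality of the fibres suffices. Patakfalvi showed that it does not [Pat, Theorem 1.2]. We prove his theorem in the following slightly stronger form.

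**Theorem 1.** *Let $n>j\ge2$. There is a flat projective morphism $f:\mathcal H\to\mathbb A^1$, whose fibres are normal varieties of dimension $n$, with the following properties.*

1. *Over $\mathbb A^1\setminus\{0\}$, it is a product family with smooth fibre.*
2. *The central fibre $\mathcal H_0$ has exactly one singular point, and its depth there is $j$. Thus every fibre is $S_j$, and $\mathcal H_0$ is not $S_{j+1}$.*
3. *The reflexive square $\omega_{\mathcal H/\mathbb A^1}^{[2]}$ is an $f$-ample line bundle.*
4. *The sheaves $\omega_{\mathcal H/\mathbb A^1}|_{\mathcal H_0}$ and $\omega_{\mathcal H_0}$ are not isomorphic.*

In Patakfalvi's statement, the base is some open subset of $\mathbb P^1$, the general fibre is smooth, and some unspecified reflexive power of $\omega_{\mathcal H/B}$ is a line bundle. The exponent $2$ in (3) is optimal. If $\omega_{\mathcal H/B}$ were itself a line bundle, its restriction to the normal variety $\mathcal H_0$ would agree with $\omega_{\mathcal H_0}$ on the smooth locus, and hence everywhere.

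### Previous work

The only earlier proof of the full statement that I know is [Pat, §§3–6]. It has two main parts.

* It builds a cone $X$ for which $\mathcal O_X$ and $\omega_X$ have prescribed depths. The base of the cone is a complete intersection of sufficiently high degree in a product of two Calabi–Yau hypersurfaces, re-embedded by a sufficiently high power of the polarization. The verification uses Serre's vanishing theorems, Serre duality and projective normality.
* It takes a pencil of hypersurfaces in $X$ and transfers the depth of the canonical sheaf from $X$ to $X\times\mathbb P^1$, then to the pencil, then to the central fibre. For this it first proves base change and adjunction for relative dualizing complexes.

Further examples of the failure of base change appear in [KK20] and [Kol23, Lecture 4], the latter using cones over products of two curves. In a related direction, Singh [Sin, Theorem 6.1] used Segre products to construct $\mathbb Q$-Gorenstein rational singularities whose canonical covers have depth two.

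### What is new

We keep Patakfalvi's idea of cutting a cone through a vertex where the canonical sheaf has depth two. We replace both parts of his argument.

* The base of our cone is a fourfold cover $Y$ of $(\mathbb P^1)^n$, obtained by extracting two square roots. The coordinate ring of the cone is the even part of the canonical ring of $Y$, and its canonical module is the odd part. Both depths are read off from a single sum of four line bundles, formula (3.1) below. Nothing has to be taken sufficiently large, and no vanishing theorem, duality theorem or projective normality is used.
* Our family is the classical degeneration of $Y$ to the cone over a divisor ([Pin]; see also [KK20, Example 2.1]). The affine cone over $Y$ is an *open subset* of its total space, so there is no depth to transfer. We need neither base change nor adjunction for dualizing complexes, and we never construct a restriction homomorphism.

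Section 2 recalls four textbook facts, and Section 3 contains the whole proof. An appendix, not needed for Theorem 1, proves the two other theorems stated in the introduction of [Pat].

## 2. Standard facts

We use Bertini's theorem for base-point-free linear systems, Serre's normality criterion, and the following facts.

**(F1) Künneth formula.** A line bundle of multidegree $(d_1,\dots,d_n)$ on $(\mathbb P^1)^n$ has no cohomology if some $d_i=-1$. Otherwise it has nonzero cohomology in exactly one degree, namely the number of negative $d_i$.

**(F2) Cones** ([EGA, §8.8], [Kol13, §3.1]). Let $L$ be an ample, globally generated line bundle on a smooth projective variety $Y$ with $H^0(Y,\mathcal O_Y)=k$. Then $R=\bigoplus_{m\ge0}H^0(Y,L^m)$ is a finitely generated normal domain, and $(\operatorname{Proj}R,\mathcal O(1))=(Y,L)$. The only common zero of $R_1$ in $\operatorname{Spec}R$ is the vertex $v$. The complement of $v$ is the $\mathbb G_m$-bundle $\operatorname{Spec}_Y\bigoplus_{m\in\mathbb Z}L^m$.

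**(F3) Canonical sheaves** ([KM, Proposition 5.75]). On a normal quasi-projective variety $V$, the sheaf $\omega_V$ is the reflexive sheaf $\mathcal O_V(K_V)$ extending the top-degree forms on the smooth locus. If $V$ is flat over $\mathbb A^1$, then $\omega_{V/\mathbb A^1}\cong\omega_V$, because $\omega_{\mathbb A^1}$ is trivial.

**(F4) Depth** ([Har, Exercises III.2.3 and III.3.4]). Let $v$ be a closed point of a normal affine variety $C$ of dimension at least $2$, and let $\mathcal F\neq0$ be a reflexive sheaf on $C$. Then
$$\operatorname{depth}_v\mathcal F=1+\min\{i\ge1: H^i(C\setminus\{v\},\mathcal F)\ne0\}\ \ge\ 2 .$$
Indeed, the depth is the least $i$ with $H^i_v(\mathcal F)\neq0$. Reflexivity gives $H^0_v=H^1_v=0$, and $H^{i+1}_v(\mathcal F)=H^i(C\setminus\{v\},\mathcal F)$ for $i\ge1$. Recall also that dividing a finitely generated module over a local ring by a nonzerodivisor in the maximal ideal lowers its depth by exactly one.

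## 3. Proof of Theorem 1

### Step 1. The general fibre

Let $P=(\mathbb P^1)^n$, and divide its factors into three blocks of sizes $1$, $j-1$ and $n-j$. Write $\mathcal O(a,b,c)$ for the line bundle of degree $a$, $b$, $c$ on each factor of the first, second, third block respectively. Put
$$A_1=\mathcal O(3,3,0),\qquad A_2=\mathcal O(0,3,3).$$
By Bertini's theorem, choose $g_i\in H^0(P,A_i^2)$ whose zero divisors are smooth and meet transversally. In the total space of $A_1\oplus A_2$, with tautological coordinates $u_1,u_2$, let
$$Y=\{u_1^2=g_1,\ \ u_2^2=g_2\}.$$
This is a bidouble cover $\pi:Y\to P$, as in [Cat], and it is smooth by the Jacobian criterion. The basis $1,u_1,u_2,u_1u_2$ and the Hurwitz formula give
$$\pi_*\mathcal O_Y=\mathcal O_P\oplus A_1^{-1}\oplus A_2^{-1}\oplus (A_1\otimes A_2)^{-1},\qquad \omega_Y=\pi^*(\omega_P\otimes A_1\otimes A_2)=\pi^*\mathcal O(1,4,1).$$
So, for every $m\in\mathbb Z$,
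$$
\begin{aligned}
\pi_*\omega_Y^m={}&\mathcal O(m,\,4m,\,m)\ \oplus\ \mathcal O(m-3,\,4m-3,\,m)\\
&\oplus\ \mathcal O(m,\,4m-3,\,m-3)\ \oplus\ \mathcal O(m-3,\,4m-6,\,m-3).
\end{aligned}\tag{3.1}
$$
Since $\pi$ is finite, (F1) yields three statements.

* **(a)** If $|m|\ge2$, then $H^i(Y,\omega_Y^m)=0$ for $0<i<n$. Indeed, the entries in (3.1) are then either all $\ge-1$ or all negative.
* **(b)** $H^i(Y,\mathcal O_Y)\ne0$ exactly for $i\in\{0,\,j,\,n-1,\,n\}$. These degrees come from the four summands in order. Also $H^0(Y,\mathcal O_Y)=k$, so $Y$ is connected.
* **(c)** $H^1(Y,\omega_Y)\ne0$, because for $m=1$ the second summand is $\mathcal O(-2,1,1)$.

### Step 2. The cone

The line bundle $L=\omega_Y^2=\pi^*\mathcal O(2,8,2)$ is ample and globally generated. Put
$$R=\bigoplus_{m\ge0}H^0(Y,L^m),\qquad C=\operatorname{Spec}R,\qquad U=C\setminus\{v\},$$
and let $p:U\to Y$ be the $\mathbb G_m$-bundle of (F2). The sheaf $\Omega_{U/Y}$ is trivialized by the invariant form $d\lambda/\lambda$, where $\lambda$ is any local fibre coordinate. Hence $\omega_U\cong p^*\omega_Y$. Since $p$ is affine,
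$$H^i(U,\mathcal O_U)=\bigoplus_{m\text{ even}}H^i(Y,\omega_Y^m),\qquad H^i(U,\omega_U)=\bigoplus_{m\text{ odd}}H^i(Y,\omega_Y^m).$$
By (a) and (b), the least $i\ge1$ for which the first sum is nonzero is $j$. By (c), the second sum is nonzero for $i=1$. Thus (F3) and (F4) give
$$\operatorname{depth}_v\mathcal O_C=j+1,\qquad \operatorname{depth}_v\omega_C=2.\tag{3.2}$$

### Step 3. The family

By Bertini's theorem, choose a nonzero $s\in R_1=H^0(Y,L)$ with smooth zero divisor. With $\deg z=1$ and $\deg t=0$, define
$$f:\ \mathcal H=\operatorname{Proj}\,R[t,z]/(s-tz)\ \longrightarrow\ \operatorname{Spec}k[t]=\mathbb A^1 .$$
This morphism is projective. Over $t\ne0$ we can eliminate $z$, so $\mathcal H\setminus\mathcal H_0=Y\times(\mathbb A^1\setminus\{0\})$. This proves (1).

The chart $z\neq0$ is $\operatorname{Spec}R[t]/(s-t)=C$. On it, $f$ is the function $s$, so $v\in\mathcal H_0$. It is flat over $\mathbb A^1$ because $R$ is a domain and $s$ is nonconstant.

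By (F2), $\mathcal H\setminus\{v\}$ is covered by the charts $r\ne0$ with $r\in R_1$. Put $\zeta=z/r$ and $Y_r=\{r\neq0\}\subset Y$. Such a chart is the hypersurface
$$\{s/r=t\zeta\}\subset Y_r\times\mathbb A^1_\zeta\times\mathbb A^1_t .$$
The relative differential $d(s/r)-t\,d\zeta$ of its equation vanishes nowhere on it. This is clear where $t\ne0$. Where $t=0$ we have $s=0$, and the divisor of $s$ is smooth. So $f$ is smooth of relative dimension $n$ away from $v$.

Hence $f$ is flat and $\mathcal H$ is normal. By flatness, the irreducible open set $\mathcal H\setminus\mathcal H_0$ is dense, so $\mathcal H$ is a variety.

### Step 4. The central fibre

By (F3), $\omega_{\mathcal H/\mathbb A^1}$ restricts to the torsion-free sheaf $\omega_C$ on the open set $C$. Dividing by $t$ in (3.2) gives
$$\operatorname{depth}_v\mathcal O_{\mathcal H_0}=j,\qquad \operatorname{depth}_v\bigl(\omega_{\mathcal H/\mathbb A^1}|_{\mathcal H_0}\bigr)=1.\tag{3.3}$$

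The fibre $\mathcal H_0=\operatorname{Proj}\,(R/sR)[z]$ is a projective cone, so it is connected. It is smooth away from $v$ and has depth $j\ge2$ at $v$. By Serre's criterion it is a normal variety. It is singular at $v$ because $j<n$. This proves (2).

Since $\mathcal H_0$ is normal, $\operatorname{depth}_v\omega_{\mathcal H_0}\ge2$ by (F3) and (F4). Comparing with (3.3) proves (4).

Finally, $\mathcal O_{\mathcal H}(1)$ is an $f$-ample line bundle, since the charts defined by elements of degree one cover $\mathcal H$. On $\mathcal H\setminus\mathcal H_0$, both $\mathcal O_{\mathcal H}(1)$ and $\omega^{[2]}_{\mathcal H/\mathbb A^1}$ are the pullback of $L$. Their divisor classes therefore differ by a multiple of the prime divisor $\mathcal H_0=\operatorname{div}(t)$, which is principal. So $\omega^{[2]}_{\mathcal H/\mathbb A^1}\cong\mathcal O_{\mathcal H}(1)$, proving (3). $\qquad\blacksquare$

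## Appendix. The two companion theorems

For completeness we also prove [Pat, Theorems 1.3 and 1.6]. I claim no new idea here. The first proof is Patakfalvi's, written with Ext sheaves. The second is a known depth computation (compare [Mor, Theorem 2]). It shows that the hypotheses $S_3$ and $G_2$ in [Pat, Theorem 1.6] can be replaced by $S_2$.

Both proofs use the following setup. Let $X$ be a pure-dimensional scheme of finite type over $k$, and let $x$ be a point with $\operatorname{depth}\mathcal O_{X,x}=\dim\mathcal O_{X,x}-1$. After shrinking around $x$, embed $X$ with codimension $c$ in a smooth affine variety $V$ with trivial canonical bundle. Then $\mathcal Ext^i_V(\mathcal O_X,\mathcal O_V)$ is zero for $i<c$ and is $\omega_X$ for $i=c$. Put
$$\mathcal E=\mathcal Ext^{c+1}_V(\mathcal O_X,\mathcal O_V).$$
By the Auslander–Buchsbaum formula, the projective dimension of $\mathcal O_{X,y}$ over $\mathcal O_{V,y}$ is $c+\dim\mathcal O_{X,y}-\operatorname{depth}\mathcal O_{X,y}$. After shrinking again, $\mathcal O_X$ therefore has a free resolution $F_\bullet$ of length $c+1$, and
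$$x\in\operatorname{Supp}\mathcal E=\{y\in X:\operatorname{depth}\mathcal O_{X,y}=\dim\mathcal O_{X,y}-1\}.\tag{A.1}$$

**Theorem 2.** *Let $f:\mathcal H\to B$ be a flat family of schemes of pure dimension $n$ over a smooth curve. Let $Z$ be the closure of the set of closed points at which the fibre has depth $n-1$. If a component of $Z$ lies in $\mathcal H_0$, then the restriction homomorphism $\omega_{\mathcal H/B}|_{\mathcal H_0}\to\omega_{\mathcal H_0}$ is not surjective.*

*Proof.* Choose a closed point $x$ of fibre depth $n-1$ that lies on this component of $Z$ and on no other. At closed points, the depth and dimension of $\mathcal H$ exceed those of the fibre by one. So the setup applies to $X=\mathcal H$, and near $x$ we have $\operatorname{Supp}\mathcal E=Z\subset\mathcal H_0$ by (A.1). A local parameter $t$ at $0\in B$ thus acts nilpotently on $\mathcal E_x\neq0$, and in particular not injectively.

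Trivialize $\omega_B$ near $0$, and apply $\mathcal Ext^\bullet_V(-,\mathcal O_V)$ to $0\to\mathcal O_{\mathcal H}\xrightarrow{t}\mathcal O_{\mathcal H}\to\mathcal O_{\mathcal H_0}\to0$. This gives an exact sequence
$$0\to\omega_{\mathcal H/B}|_{\mathcal H_0}\to\omega_{\mathcal H_0}\to\mathcal E\xrightarrow{\,t\,}\mathcal E ,$$
in which the injection is the restriction homomorphism. Its cokernel is nonzero at $x$. $\qquad\blacksquare$

**Theorem 3.** *If an $S_2$ scheme $X$ of pure dimension $n$ has a closed point of depth $n-1$, then $\omega_X$ is not $S_3$.*

*Proof.* Use the setup at that point, and localize at a generic point $y$ of $\operatorname{Supp}\mathcal E$. Then $\mathcal E_y$ is nonzero of finite length. Put $d=\dim\mathcal O_{X,y}$. By (A.1) and $S_2$ we have $d-1\ge\min\{2,d\}$, so $d\ge3$.

The module $M=\operatorname{coker}(F_{c-1}^*\to F_c^*)$ has the free resolution $0\to F_0^*\to\dots\to F_c^*$, so it has depth at least $d$. In the exact sequence
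$$0\to\omega_{X,y}\to M\to F_{c+1}^*\to\mathcal E_y\to0,$$
both middle terms therefore have depth at least $3$. Hence $H^2_y(\omega_{X,y})\cong H^0_y(\mathcal E_y)\neq0$. So $\operatorname{depth}\omega_{X,y}\le2<\min\{3,d\}$. $\qquad\blacksquare$

## References

[Cat] F. Catanese, *On the moduli spaces of surfaces of general type*, J. Differential Geom. 19 (1984), 483–515.

[Con] B. Conrad, *Grothendieck Duality and Base Change*, Lecture Notes in Math. 1750, Springer, 2000.

[EGA] A. Grothendieck, *Éléments de géométrie algébrique II*, Publ. Math. IHÉS 8 (1961).

[Har] R. Hartshorne, *Algebraic Geometry*, Graduate Texts in Math. 52, Springer, 1977.

[Kol13] J. Kollár, *Singularities of the Minimal Model Program*, Cambridge University Press, 2013.

[Kol23] J. Kollár, *Families of algebraic varieties*, slides of the Felix Klein Lectures, Bonn, 2023.

[KK10] J. Kollár and S. J. Kovács, *Log canonical singularities are Du Bois*, J. Amer. Math. Soc. 23 (2010), 791–813.

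[KK20] J. Kollár and S. J. Kovács, *Deformations of log canonical and $F$-pure singularities*, Algebr. Geom. 7 (2020), 758–780; arXiv:1807.07417.

[KM] J. Kollár and S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge University Press, 1998.

[Mor] M. Morales, *On the $S_2$-fication of some toric varieties*, arXiv:math/0609437.

[Pat] Zs. Patakfalvi, *Base change behavior of the relative canonical sheaf related to higher dimensional moduli*, Algebra Number Theory 7 (2013), 353–378; arXiv:1005.5207.

[Pin] H. Pinkham, *Deformations of algebraic varieties with $\mathbb G_m$ action*, Astérisque 20 (1974).

[Sin] A. K. Singh, *Cyclic covers of rings with rational singularities*, Trans. Amer. Math. Soc. 355 (2003), 1009–1024; arXiv:math/0208226.
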